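# Simple algebraic groups of every type with infinitely many forms having the same maximal tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beli, Gille and Lee constructed non-isomorphic groups of type $G_2$ with coherently equivalent systems of maximal tori. We construct infinite families of such groups in every Killing–Cartan type and every characteristic. Apart from explicit exceptions, we show that every non-quasi-split absolutely almost simple group acquires infinite genus over a field extension that preserves its Tits index. We also construct examples of every type over fields of transcendence degree at most $4$ over $\mathbb Q$.

## 1. Introduction

Throughout, *simple* means absolutely almost simple. The *genus* of a simple $K$-group $G$ is the set of isomorphism classes of its inner forms that have the same maximal $K$-tori as $G$, up to isomorphism.

Prasad and Rapinchuk [PR, §9] introduced a finer relation. Two groups $G,G'$ have *coherently equivalent systems of maximal tori* if there is an isomorphism $\varphi:G_{K_s}\to G'_{K_s}$ with the following property. Every maximal $K$-torus of $G$ has a $K$-embedding into $G'$ that is the restriction of some $\mathrm{Int}(g)\circ\varphi$ with $g\in G'(K_s)$, and symmetrically for $G'$ and $\varphi^{-1}$. We then call $G$ and $G'$ *coherently equivalent*.

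### Previous results

- Garibaldi and Saltman [GS] describe non-isomorphic groups of type $A_1$ with the same maximal tori.
- Infinite genus was obtained by Meyer [Me] in type $A_1$, and by Tikhonov in inner type $A_{p-1}$ for $p$ prime [Ti1] and in outer type $A_2$ [Ti2]. See also [KL] for division algebras.
- Beli, Gille and Lee [BGL] constructed coherently equivalent, non-isomorphic groups of type $G_2$, including infinite families, in characteristic $\ne2$.

To my knowledge, no example of infinite genus was known outside types $A$ and $G_2$. The fields constructed in [GS, Me, Ti1, Ti2, BGL] have infinite transcendence degree. In the other direction, the genus is finite over number fields [PR]. It is conjectured to be finite over finitely generated fields of good characteristic; see [CRR, Ra] for recent progress.

### New results

A quasi-split group always has trivial genus, because an inner form with the same relative rank is again quasi-split. Our main theorem is very nearly a converse.

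Call an extension $F/k$ *mild* if every finitely generated subextension embeds over $k$ in some $k((t_1))\cdots((t_d))$. A complete $k$-variety with a point in a mild extension has a $k$-point. So a mild extension preserves the Tits index of every semisimple $k$-group.

Call a simple $k$-group *excluded* if both of the following hold:

- it is the twist of its quasi-split inner form by a torsor, under the simply connected cover, whose Rost invariant is zero;
- either it has type $E_8$, or it has classical (non-trialitarian) type and $\operatorname{char}k=2$.

**Theorem A.** *Let $k$ be any field and $I$ any set. There is a mild regular extension $F/k$ with the following property. For every simple $k$-group $G$ that is neither quasi-split nor excluded, $G_F$ has inner forms $G_i$ $(i\in I)$ such that:*

1. *$G_F$ and the $G_i$ are pairwise coherently equivalent;*
2. *the $G_i$ are pairwise non-isomorphic. In fact, for $i\ne i'$ there is an extension of $F$ over which $G_{i'}$ is quasi-split and $G_i$ is not.*

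In particular, if $G$ is anisotropic, then so are all the $G_i$.

**Corollary B.** *For every field $k$ and every cardinal $\kappa$, there is a single regular extension $F/k$ over which every quasi-split simple $k$-group has $\kappa$ pairwise non-isomorphic, coherently equivalent inner forms.*

This covers all types, including $F_4,E_6,E_7,E_8$ and the outer and trialitarian types. One can also prescribe the groups in advance.

**Theorem C.** *Every field $k$ has a regular extension $F$ with the following two properties.*

1. *The map $H^3(k,\mathbb Q/\mathbb Z(2))\to H^3(F,\mathbb Q/\mathbb Z(2))$ is injective.*
2. *For every quasi-split simply connected simple $k$-group $H$, any two $H$-torsors over $F$ whose Rost invariants have the same order define coherently equivalent groups.*

*In particular, all non-split $F$-groups of type $G_2$ are coherently equivalent, while non-isomorphic $k$-groups of type $G_2$ stay non-isomorphic over $F$.*

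Finally, infinite transcendence degree is unnecessary.

**Theorem D.** *For every Killing–Cartan type, some algebraic extension of $\mathbb Q(t_1,\dots,t_d)$ carries infinitely many pairwise non-isomorphic, coherently equivalent simple groups of that type. One can take $d=4$ for $G_2,F_4,E_8$, and $d=3$ for all other types.*

We use towers of function fields in the style of Merkurjev, as do [GS, Me, BGL]. The main new ingredient is Proposition 3.2. It controls the cohomology classes killed by generically embedding a torus, without any classification of tori. The excluded groups and finitely generated fields are not treated here.

## 2. Types of tori and specialization

Let $G_0$ be a quasi-split simple $k$-group, and let $H$ be a quasi-split connected reductive $k$-group with the same adjoint group. Fix a maximal torus $T_0$ in a Borel subgroup of $H$. Put $N=N_H(T_0)$ and $W=N/T_0$.

For a right $H$-torsor $P$ over an extension $K/k$, let $G_P$ be the twist of $G_0$ by $P$. Its variety of maximal tori is $P/N$. The *type* of a maximal $K$-torus is the fibre of $P/T_0\to P/N$ over the corresponding point. It is a $W$-torsor over $K$.

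For a $W$-torsor $\gamma$ over $K$, put
$$E(P,\gamma)=(P/T_0\times\gamma)/W.$$
This is the oriented embedding variety of Lee [Le]. It is a form of $H/T_0$, hence smooth and geometrically integral. It has a point over an extension $L$ if and only if $(G_P)_L$ has a maximal torus of type $\gamma_L$.

We use the following consequence of Steinberg's theorem, due to Kottwitz, Gille and Raghunathan. It holds over every field; see [BGL2, §§2.3–2.4].

**(T)** *If $P$ is trivial, then $E(P,\gamma)(K)\neq\emptyset$ for every $\gamma$.*

**Lemma 2.1** (cf. [BGL, §2]). *If the same types occur in $G_P$ and $G_{P'}$, then these groups are coherently equivalent.*

*Proof.* Points $y\in P(K_s)$ and $y'\in P'(K_s)$ identify both groups with $G_0$ over $K_s$. This gives an isomorphism $\varphi_{y,y'}$, which is independent of the choices up to $G_{P'}^{\rm ad}(K_s)$.

Let $T\subset G_P$ and $T'\subset G_{P'}$ have the same type. Choose $y,y'$ above $T,T'$, with images that correspond under an isomorphism of the types. The cocycles of $y$ and $y'$ take values in $N$ and agree modulo $T_0$. Hence $\varphi_{y,y'}$ restricts to an isomorphism $T\to T'$ defined over $K$.

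Finally, $G_{P'}^{\rm ad}(K_s)$ is the product of $T'^{\rm ad}(K_s)$, which acts trivially on $T'$, and the image of $G_{P'}(K_s)$. So conjugations by points of $G_{P'}$ suffice. ∎

**Lemma 2.2.** *Let $X$ be a smooth geometrically integral $K$-variety, and let $x\in X(K)$.*

1. *There is a $K$-embedding $K(X)\subset\Omega=K((t_1))\cdots((t_d))$ such that $Q_\Omega\cong(Q_x)_\Omega$ for every torsor $Q\to X$ under a smooth affine $K$-group.*
2. *If $K/k$ is mild, then so is $K(X)/k$.*

*Proof.* For (1), use $\widehat{\mathcal O}_{X,x}\cong K[[t_1,\dots,t_d]]\subset\Omega$. By Hensel's lemma, a torsor over this ring is determined by its closed fibre.

For (2), a finitely generated subextension lies in some $K_0(X_0)$, where $K_0\subset K$ is finitely generated over $k$ and $(X_0,x_0)$ is a model of $(X,x)$ over $K_0$. Embed $K_0$ in an iterated Laurent series field $\Omega_0$ over $k$, and apply (1) to $X_0$ over $\Omega_0$. ∎

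Subextensions and directed unions of mild extensions are clearly mild.

## 3. The kernel of a generic embedding

In §§3–5, all fields considered are regular extensions of $k$. This class is stable under directed unions, Laurent series extensions, and function fields of geometrically integral varieties.

**Definition 3.1.** A *detecting family* for $H$ consists of the following data.

- An $H$-torsor $\mathcal P\to S$ over a smooth geometrically integral quasi-projective $k$-variety, and a point $s_0\in S(k)$ with trivial fibre. We write $\mathcal C(L)$ for the set of isomorphism classes of the fibres $\mathcal P_s$ with $s\in S(L)$.
- A functor $A$ from fields to abelian groups, and an abelian group $\Lambda$.
- For each $P\in\mathcal C(L)$, a homomorphism $\Lambda\to A(L)$, $\chi\mapsto a_\chi(P)$, compatible with field extensions.

We require three properties.

**(D1)** $A$ commutes with directed unions, and $A(L)\to A(L((t)))$ is injective.

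**(D2)** If $G_P$ is quasi-split, then $a_\chi(P)=0$ for all $\chi$.

**(D3)** For $P,P'\in\mathcal C(L)$, every element of the kernel of $A(L)\to A(L(\mathrm{Isom}_H(P,P')))$ has the form $a_\chi(P')-a_\chi(P)$.

Lemma 2.2 and (D1) have three immediate consequences. In them, $X$ is a smooth geometrically integral $L$-variety.

**(S1)** If $X(L')\ne\emptyset$, then a class in $A(L)$ that dies in $L(X)$ also dies in $L'$. Indeed, $A(L')\to A(L'(X))$ is injective.

**(S2)** Consider a linear relation in $A(L(X))$ among classes from $A(L)$ and classes $a_\chi(Q)$, where each $Q$ is a pullback of $\mathcal P$ to $X$. For any $x\in X(L)$, the same relation holds in $A(L)$ with each $Q$ replaced by $Q_x$.

**(S3)** If $L/k$ is mild, then $A(k)\to A(L)$ is injective.

**Proposition 3.2.** *Let $P,P'\in\mathcal C(K)$, and let $\gamma$ be the type of a maximal $K$-torus of $G_P$. Then*
$$\ker\bigl(A(K)\to A(K(E(P',\gamma)))\bigr)\subset\{\,a_\chi(P') : \chi\in\Lambda,\ a_\chi(P)=0\,\}.$$

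*Proof.* Form the embedding variety of the whole family,
$$X=(\mathcal P_K/T_0\times\gamma)/W\longrightarrow S_K.$$
Étale-locally on $S_K$, this is a product with $H/T_0$. So $X$ is smooth and geometrically integral. Let $Q$ be the pullback of $\mathcal P$ to $X$.

The variety $X$ has two useful rational points. By (T), there is $x_0\in X(K)$ with $Q_{x_0}$ trivial. By the hypothesis on $\gamma$, there is $x_1\in X(K)$ with $Q_{x_1}\cong P$.

Put $L=K(X)$ and $L'=L(\mathrm{Isom}_H(Q_L,P'_L))$. By construction, $G_{Q_L}$ has a maximal torus of type $\gamma_L$. Hence $E(P',\gamma)$ has an $L'$-point.

Suppose $\beta\in A(K)$ dies in $K(E(P',\gamma))$. By (S1), it dies in $L'$. By (D3), there is $\chi\in\Lambda$ with
$$\beta_L=a_\chi(P'_L)-a_\chi(Q_L).$$
Specializing at $x_0$ by (S2) gives $\beta=a_\chi(P')$. Specializing at $x_1$ gives $\beta=a_\chi(P')-a_\chi(P)$. Hence $a_\chi(P)=0$. ∎

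## 4. Existence of detecting families

Choose an embedding $H\subset\mathrm{GL}_m$. The *standard family* is the torsor $\mathrm{GL}_m\to\mathrm{GL}_m/H$. By Hilbert's Theorem 90, it has $\mathcal C(L)=H^1(L,H)$.

Suppose $H$ is adjoint or simply connected. Then $T_0$ is a quasi-trivial torus. If $G_P$ is quasi-split, then $P$ reduces to the Borel subgroup, hence to $T_0$, and so $P$ is trivial. This gives (D2) in §§4.1 and 4.2.

Property (D1) is standard for the three functors below. For the characteristic-primary part of $H^3$, see [GMS, Part II, Appendix A].

### 4.1. Tits algebras

Let $H$ be adjoint, let $C$ be the centre of its simply connected cover, and let $\delta:H^1(L,H)\to H^2(L,C)$ be the connecting map in flat cohomology. Fix a finite separable extension $\ell/k$. Take the standard family, and put
$$A(L)=\mathrm{Br}(L\otimes_k\ell),\qquad \Lambda=\mathrm{Hom}_\ell(C_\ell,\mathbb G_m),\qquad a_\chi(P)=\chi_*\delta(P).$$
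Since $L/k$ is regular, $L\otimes_k\ell$ is a field, and the characters of $C$ over it are exactly $\Lambda$.

The Brauer kernel of the function field of a torsor $Y$ under a semisimple group consists of the classes $\chi_*\delta(Y)$, where $\chi$ runs over the rational characters of the fundamental group ([Sa, Prop. 6.10]; see also [BM, §2]). Apply this over $L\otimes_k\ell$ to $Y=\mathrm{Isom}_H(P,P')$. This is a torsor under the twist of $H$ by $P$, and $\delta(Y)=\delta(P')-\delta(P)$. This proves (D3).

If $H_\ell$ is split and $\chi\neq0$, then $a_\chi$ is non-zero on the generic fibre of the standard family [BM, Theorems 2.2 and 2.4].

### 4.2. The Rost invariant

Let $H$ be simply connected, with Rost invariant $r$. Take the standard family, and put
$$A(L)=H^3(L,\mathbb Q/\mathbb Z(2)),\qquad\Lambda=\mathbb Z,\qquad a_m(P)=m\,r(P).$$
For a torsor $Y$ under a simply connected simple $L$-group, the kernel of $A(L)\to A(L(Y))$ is generated by $r(Y)$ [GMS, Part II, Theorem 9.10]. Moreover, $r(\mathrm{Isom}_H(P,P'))=r(P')-r(P)$ [Gi, Lemme 7]. This proves (D3).

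In types $G_2,F_4,E_8$, the invariant $r$ has order $2,6,60$ respectively [GMS]. In particular, it is non-zero on the generic fibre.

### 4.3. Higher invariants of quadratic forms

Assume $\operatorname{char}k\neq2$. Let $H$ be a quasi-split group $\mathrm{SO}(q_0)$ or $\mathrm U(h_0)$. In the unitary case, put $q_0(x)=h_0(x,x)$, so that $H\subset\mathrm{SO}(q_0)$. An $H$-torsor $P$ defines a quadratic form $q_P$, and $q_P$ determines $P$. In the unitary case this is Jacobson's theorem.

We use the following results, from the Milnor conjecture and its consequences ([OVV]; [EKM, §40]).

- There are isomorphisms $e_n:I^n(L)/I^{n+1}(L)\to H^n(L,\mathbb Z/2)$.
- For an anisotropic form $\rho$, the kernel of $H^n(L,\mathbb Z/2)\to H^n(L(\rho),\mathbb Z/2)$ is zero if $\dim\rho>2^n$. It is $\{0,e_n(\rho)\}$ if $\rho$ is similar to an $n$-fold Pfister form.

**Lemma 4.1.** *Let $P_*$ be an $H$-torsor over $k$ with $q_{P_*}-q_0\in I^n(k)$, where $n\ge3$. There is a detecting family with $P_*\in\mathcal C(k)$ and*
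$$A(L)=H^n(L,\mathbb Z/2),\qquad\Lambda=\mathbb Z,\qquad a_m(P)=m\,e_n(q_P-q_0).$$

*Proof.* Write $q_{P_*}-q_0=\sum_{j=1}^b\epsilon_j\langle\langle u_{j1},\dots,u_{jn}\rangle\rangle$ in $W(k)$, with $\epsilon_j=\pm1$. Here $\langle\langle u\rangle\rangle=\langle1,-u\rangle$.

Let $U=(\mathrm{GL}_m/H)\times\mathbb G_m^{nb}$, with coordinates $z_{jl}$ on the second factor. Let $q$ be the quadratic form on $U$ given by the standard family. Consider
$$\phi=q\perp-q_0,\qquad\psi=\mathop{\perp}_j\ \epsilon_j\langle\langle z_{j1},\dots,z_{jn}\rangle\rangle,$$
and add hyperbolic planes to make their ranks equal.

The determinant forms of $\phi$ and $\psi$ are constant on $U$. They are isometric, because both $\phi$ and $\psi$ are hyperbolic at the point given by the identity coset and $z_{jl}=1$. Fix an isometry of the determinant forms, and let $S\to U$ be the scheme of isometries $\phi\to\psi$ inducing it. This is an $\mathrm{SO}(\psi)$-torsor, so $S$ is smooth and geometrically integral. Let $\mathcal P$ be the pullback of the standard family to $S$.

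A rational point of $U$ lifts to $S$ exactly when $\phi$ and $\psi$ are isometric at that point, since a reflection corrects the determinant. Thus $\mathcal C(k)$ contains both $P_*$ and the trivial torsor. Also $q_P-q_0\in I^n(L)$ for all $P\in\mathcal C(L)$, so $a_m(P)$ is defined.

If $G_P$ is quasi-split, then $q_P$ and $q_0$ both have anisotropic dimension at most $2$. Since $4<2^n$, the Arason–Pfister Hauptsatz gives $q_P-q_0=0$. This is (D2).

For (D3), take the generic splitting tower of $q_{P'}\perp-q_P$, with top field $L'$. By the Hauptsatz, each step is the function field of an anisotropic form of dimension at least $2^n$. If the dimension is $2^n$, the form is similar to a Pfister form, and that step is the last. So the kernel of $A(L)\to A(L')$ is contained in $\{0,e_n(q_{P'}-q_P)\}$. Since $\mathrm{Isom}_H(P,P')$ has an $L'$-point, (S1), which uses only (D1), gives (D3). ∎

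**Proposition 4.2.** *Let $G$ be a simple $k$-group that is neither quasi-split nor excluded. Then there are a detecting family, a torsor $P_*\in\mathcal C(k)$ and $\chi\in\Lambda$ such that $G\cong G_{P_*}$ and $a_\chi(P_*)\ne0$.*

*Proof.* Let $G_0$ be the quasi-split inner form of $G$. If some Tits algebra of $G$ is non-split, use §4.1, with $\ell$ the field of definition of the corresponding character.

Otherwise the Tits class of $G$ vanishes [Ga3, Prop. 7]. Then $G$ is the twist of $G_0$ by a non-trivial torsor $P$ under the simply connected cover. If $r(P)\ne0$, use §4.2.

Suppose $r(P)=0$. The type is not inner $A$ or $C$, because $\mathrm{SL}_m$ and $\mathrm{Sp}_{2m}$ have no non-trivial torsors. The Rost invariant has trivial kernel, in all characteristics, for quasi-split groups of types $G_2,F_4,E_6,E_7$ and trialitarian $D_4$ [Ga1]. Since $G$ is not excluded, we conclude that $\operatorname{char}k\ne2$ and that the simply connected cover is $\mathrm{Spin}(q_0)$ or $\mathrm{SU}(h_0)$.

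Let $P_*$ be the induced torsor under $\mathrm{SO}(q_0)$ or $\mathrm U(h_0)$. In both cases $q_{P_*}$ comes from a $\mathrm{Spin}(q_0)$-torsor, since $\mathrm{SU}(h_0)\to\mathrm{SO}(q_0)$ lifts to $\mathrm{Spin}(q_0)$. Hence $q_{P_*}-q_0\in I^3(k)$ by Merkurjev's theorem. This class is non-zero because $G$ is not quasi-split. It therefore lies in $I^n(k)\setminus I^{n+1}(k)$ for some $n\geq3$. Apply Lemma 4.1. ∎

## 5. Proofs of Theorems A and C

For geometrically integral $k$-varieties $X_\alpha$, write $k(X_\alpha:\alpha)$ for the union of the function fields of their finite products.

### Proof of Theorem A

Let $J$ index the isomorphism classes of the groups in the theorem. For each $j\in J$, choose a detecting family $\mathcal P_j\to S_j$ and a torsor $P_{j,*}$ as in Proposition 4.2. Put
$$Y_j=\mathrm{Isom}_{S_j}(P_{j,*}\times S_j,\ \mathcal P_j).$$
This is a smooth geometrically integral $k$-variety. It has a rational point, and it dominates $S_j$.

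Take copies $Y_{j,i}\to S_{j,i}$ for $i\in I$, and put
$$K=k(S_{j,i}:j,i)\ \subset\ K^\sharp=k(Y_{j,i}:j,i).$$
Let $P_{j,i}$ be the torsor over $K$ given by the generic point of $S_{j,i}$. Over $K^\sharp$ we have $P_{j,i}\cong P_{j,*}$ for all $i$ and $j$.

**Step 1: the tower.** Consider all the varieties $E(P_{j,i'},\gamma)$, where $i,i'\in I\sqcup\{*\}$ and $\gamma$ is the type of a maximal $K$-torus of $G_{P_{j,i}}$. Well-order them and adjoin their function fields successively, taking unions at limit steps. Repeat the procedure over the resulting field, and so on, countably many times.

We obtain a continuous well-ordered chain of fields with $K_0=K$ and $K_{\lambda+1}=K_\lambda(E_\lambda)$. Let $F$ be its union. It is regular over $k$.

Every maximal $F$-torus of $G_{P_{j,i}}$ is defined after finitely many rounds. Thus, for fixed $j$, the same types occur in all the groups $G_{P_{j,i}}$ over $F$. Lemma 2.1 gives assertion (1).

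For any extension $L/K$, define the base-changed tower by $L_0=L$ and $L_{\lambda+1}=L_\lambda(E_\lambda)$, again with unions at limit steps. Its union $L_\infty$ contains $F$.

**Step 2: mildness.** Each $E_\lambda$ has a point over $K^\sharp_\lambda$, because the two torsors involved are isomorphic there. By Lemma 2.2(2) and transfinite induction, $K^\sharp$ and $K^\sharp_\infty$ are mild over $k$. Hence so is $F$.

**Step 3: the classes killed by the tower.** Fix $j$ and drop it from the notation. Put
$$k'=k(Y_{j',i}:j'\ne j,\ i\in I),\qquad L=k'(S_i:i\in I).$$
Then $k'/k$ is mild, and $K\subset L\subset K^\sharp$. Let
$$\Lambda_0=\{\nu\in\Lambda:a_\nu(P_*)=0\text{ in }A(k)\}.$$
This is a proper subgroup of $\Lambda$. Let $D\subset A(L)$ be the subgroup generated by the classes $a_\nu(P_i)$ with $\nu\in\Lambda_0$ and $i\in I$. We claim that
$$\ker\bigl(A(L)\to A(L_\infty)\bigr)\subset D.\tag{1}$$

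We prove the same inclusion for each $L_\lambda$ by induction. Limit steps follow from (D1). If $E_\lambda$ belongs to an index $j'\ne j$, then it has an $L_\lambda$-point, so $A(L_\lambda)\to A(L_{\lambda+1})$ is injective.

Otherwise $E_\lambda=E(P_{i'},\gamma)$, where $\gamma$ occurs in some $G_{P_i}$ over $L_\lambda$. Let $\beta\in A(L)$ die in $L_{\lambda+1}$. By Proposition 3.2, there is $\nu\in\Lambda$ with
$$\beta=a_\nu(P_{i'})\quad\text{and}\quad a_\nu(P_i)=0\qquad\text{in }A(L_\lambda).$$
Since $L_\lambda\subset K^\sharp_\infty$, the second equality gives $a_\nu(P_*)=0$ over $K^\sharp_\infty$. By Step 2 and (S3), $\nu\in\Lambda_0$. So $a_\nu(P_{i'})\in D$; this class is zero if $i'=*$. By the induction hypothesis, $\beta-a_\nu(P_{i'})\in D$. This proves (1).

**Step 4: the groups are distinct.** Let $i\ne i'$ lie in $I$, and choose $\chi\notin\Lambda_0$. Over the function field $L_\infty(P_{i'})$, the group $G_{P_{i'}}$ is quasi-split. Suppose that $G_{P_i}$ is too.

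By (D2), $a_\chi(P_i)$ dies in this field. Apply (D3) to the trivial torsor and $P_{i'}$. We get $a_\chi(P_i)=a_\psi(P_{i'})$ in $A(L_\infty)$ for some $\psi\in\Lambda$. By (1), there is a finite relation
$$a_\chi(P_i)=a_\psi(P_{i'})+\sum_{l\in I}a_{\nu_l}(P_l)\quad\text{in }A(L),\qquad\nu_l\in\Lambda_0.$$
By (D1), it holds over $k'(S^{I_0})$ for some finite subset $I_0\subset I$.

Specialize at a $k'$-point of $S^{I_0}$ whose $i$-th coordinate has fibre $P_*$ and whose other coordinates are $s_0$. The right side becomes zero. So $a_\chi(P_*)=0$ in $A(k')$, and hence in $A(k)$ by (S3). This contradicts $\chi\notin\Lambda_0$, and proves assertion (2). ∎

### Proof of Corollary B

For each quasi-split simple $k$-group $G_0$, choose a standard family with base $S_{G_0}$. In types $G_2,F_4,E_8$, use the family of §4.2. In the other types, use the family of §4.1 with $\ell$ a splitting field.

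The generic twist has a non-zero Rost invariant or a non-split Tits algebra. By (S1) and (D1), this persists over $k_1=k(S_{G_0}:G_0)$. So these $k_1$-groups are neither quasi-split nor excluded. Apply Theorem A to $k_1$. ∎

### Proof of Theorem C

Build a tower over $k$ as in Step 1. In each round, use all the varieties $E(P',\gamma)$, for all $H$, where $\gamma$ occurs in some $G_P$ such that $r(P)$ and $r(P')$ have the same order.

By Proposition 3.2, the kernel of such a step lies in $\{m\,r(P'):m\,r(P)=0\}$, which is zero. By induction, every map in the tower is injective on $H^3(\cdot,\mathbb Q/\mathbb Z(2))$. In particular, the orders of Rost invariants never change.

Torsors and tori over the union $F$ are defined after finitely many rounds, so Lemma 2.1 gives (2). The last assertion follows because groups of type $G_2$ are classified by their Rost invariant, which is killed by $2$ ([Se], [Gi]). ∎

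## 6. Proof of Theorem D

We now work over $\overline{\mathbb Q}$. The idea is to replace the function fields in the tower by residue fields of closed points.

### 6.1. Closed points that preserve Brauer classes

**Lemma 6.1.** *Let $K$ be a finite extension of $\overline{\mathbb Q}(t_1,t_2,t_3)$. Let $X$ be a smooth integral $K$-variety, and let $B\subset\mathrm{Br}(X)$ be a finite subgroup. Then $B\to\mathrm{Br}(K(x))$ is injective for some closed point $x\in X$.*

*Proof.* The Brauer group of a smooth integral variety injects into that of its function field. So we may shrink $X$ and spread it out to a dominant morphism $V\to U$ of smooth integral affine $\overline{\mathbb Q}$-varieties, with $\overline{\mathbb Q}(U)=K$ and $B\subset\mathrm{Br}(V)$. If $\dim V=3$, its generic point is the required point.

Suppose $\dim V\geq4$. Choose a normal projective compactification $\overline V$ and a general hyperplane section $\overline Y$. Put $Y=\overline Y\cap V$. By Bertini's theorem, $Y$ is smooth and integral. It dominates $U$, because a general hyperplane meets a given positive-dimensional fibre of the smooth locus of $V\to U$ transversally. Let $m$ be the exponent of $B$. We use two Lefschetz theorems.

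- The map $\mathrm{Cl}(\overline V)\to\mathrm{Cl}(\overline Y)$ is an isomorphism, since $\dim\overline V\ge4$ [RS, Theorem 1]. Hence $\mathrm{Pic}(V)\to\mathrm{Pic}(Y)$ is onto.
- The pair $(V(\mathbb C),Y(\mathbb C))$ is $(\dim V-1)$-connected [GM, Part II, §5.1]. Hence $H^2(V,\mu_m)\to H^2(Y,\mu_m)$ is injective.

The Kummer sequences now show that $\mathrm{Br}(V)[m]\to\mathrm{Br}(Y)$ is injective. Replace $V$ by $Y$ and continue until the dimension is $3$. ∎

### 6.2. Types with non-trivial centre

Let $H$ be split adjoint of a type other than $G_2,F_4,E_8$. Use the family of §4.1 with $\ell=\overline{\mathbb Q}$, so that $\Lambda\neq0$. Call torsors $P_1,\dots,P_m$ over $K$ *independent* if the map
$$\Lambda^m\to\mathrm{Br}(K),\qquad(\chi_i)\mapsto\sum_i a_{\chi_i}(P_i)$$
is injective. An infinite sequence is independent if all its initial segments are.

**Proposition 6.2.** *There are an algebraic extension $k$ of $\overline{\mathbb Q}(t_1,t_2,t_3)$ and independent $H$-torsors $P_1,P_2,\dots$ over $k$ such that the same types occur in all the $G_{P_i}$.*

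*If $H=\mathrm{PGL}_p$ with $p$ prime, one can also arrange that $\mathrm{Gal}(\bar k/k)$ is pro-$p$, and that every extension of $k$ of degree $p$ splits each of the corresponding division algebras $D_i$.*

*Proof.* Let $P_1,\dots,P_m$ be independent over a finite extension $K$ of $\overline{\mathbb Q}(t_1,t_2,t_3)$. We show that each of the following tasks can be carried out over a finite extension of $K$ while preserving independence.

*(a) Add a torsor $P_{m+1}$.* Over $K(S)$, the generic fibre of $\mathcal P$ and $P_1,\dots,P_m$ are independent. Indeed, specializing a relation at $s_0$ gives $\chi_1=\dots=\chi_m=0$, and then $\chi_{m+1}=0$ by the last statement of §4.1. Apply Lemma 6.1 to the resulting subgroup $\Lambda^{m+1}\subset\mathrm{Br}(S_K)$, and take the fibre of $\mathcal P$ at the closed point.

*(b) Given a type $\gamma$ occurring in $G_{P_i}$, make it occur in $G_{P_{i'}}$.* By Proposition 3.2 and independence, $\mathrm{Br}(K)$ injects into $\mathrm{Br}(E(P_{i'},\gamma))$. Apply Lemma 6.1 to the image of $\Lambda^m$.

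For $H=\mathrm{PGL}_p$ there are two more tasks.

*(c) Given $u\in K^\times\setminus K^{\times p}$, embed the algebra $K[z]/(z^p-u)$ in $D_i$.* The corresponding type $\gamma$ occurs over $K(s)$ for the division symbol algebra $(u,s)$. Proposition 3.2, applied over $K(s)$, shows that $\mathrm{Br}(K)$ injects into $\mathrm{Br}(E(P_i,\gamma))$. Apply Lemma 6.1.

*(d) Make the Galois group of a given polynomial a $p$-group.* Pass to the fixed field of a Sylow $p$-subgroup. Its degree is prime to $p$, so independence persists.

All these fields are countable, so countably many tasks arise at each stage. Enumerate them diagonally, performing (a) infinitely often. Skip a task (c) if $u$ has meanwhile become a $p$-th power. The union $k$ of the resulting fields has the required properties. ∎

The subgroup $\{a_\chi(P_i):\chi\in\Lambda\}$ of $\mathrm{Br}(k)$ consists of the classes of the Tits algebras of $G_{P_i}$, so it is an isomorphism invariant. These subgroups are distinct. With Lemma 2.1, this proves Theorem D outside types $G_2,F_4,E_8$.

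### 6.3. Types $G_2$, $F_4$ and $E_8$

As in [BGL], we add one valued variable. Let $G$ be split of type $G_2$, $F_4$ or $E_8$, and let $p=2,3,5$ respectively. Fix a primitive $p$-th root of unity $\zeta$.

The group $G$ contains a subgroup of maximal rank
$$M=(\mathrm{SL}_p\times\mathrm{SL}_p)/\mu,\qquad\mu=\{(z,z^c):z\in\mu_p\},$$
with $c$ prime to $p$, which is the centralizer of its own centre $Z(M)\cong\mu_p$. The $p$-part of $|W|$ is $p^2$. So the subgroup $C_p\times C_p$ of $W(M)=S_p\times S_p$ is a Sylow $p$-subgroup of $W$.

Choose $x,y\in\mathrm{SL}_p$ with $xy=\zeta yx$ and $x^p=y^p=(-1)^{p-1}$. The images of $(x,x)$ and $(y,y^c)$, together with $Z(M)$, generate a subgroup $\Delta\cong(\mathbb Z/p)^3$ of $M$. It lies in no torus of $G$. Indeed, such a torus would lie in $M$, while the preimage of $\Delta$ in $\mathrm{SL}_p\times\mathrm{SL}_p$ is not abelian. By Griess's classification of non-toral elementary abelian subgroups [Gr], $N_G(\Delta)$ induces $\mathrm{SL}_3(\mathbb F_p)$ on $\Delta$.

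A triple $(u,v,w)\in(L^\times)^3$ defines a $\Delta$-torsor over $L$, the last entry corresponding to $Z(M)$. Let $R(u,v,w)$ and $P(u,v,w)$ be the induced torsors under $M$ and $G$. The two projections $M\to\mathrm{PGL}_p$ send $R(u,v,w)$ to algebras of degree $p$ whose classes are fixed prime-to-$p$ multiples of the symbol $(u,v)$.

**Lemma 6.3.**

1. *If fields $E_1,E_2$ of degree $p$ over $L$ both split $(u,v)$, then $G_{P(u,v,w)}$ has a maximal torus whose type is the image of $(E_1,E_2)\in H^1(L,S_p\times S_p)$.*
2. *$P(u,v,w)\cong P(w,u,v)$.*
3. *$r(P(u,v,w))=\epsilon\,(u)\cup(v)\cup(w)$ for a constant $\epsilon\in\mathbb F_p^\times$.*

*Proof.* For (1), the fields embed in the two algebras. This gives a maximal torus of type $(E_1,E_2)$ in the twist of $M$, and hence in the twist of $G$. Assertion (2) holds because a cyclic permutation lies in $\mathrm{SL}_3(\mathbb F_p)$.

Assertion (3) is well known; here is a proof. The restriction of $r$ to $\Delta$ is killed by $p$, since $p^2$ does not divide the order of $r$. Over $\overline{\mathbb Q}$, every degree $3$ invariant of $\mu_p^3$ with coefficients in $\mathbb Z/p$ is a multiple of the triple cup product [Ga2, Part I]. It remains to see that the multiple is non-zero.

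Since $p$ divides the order of $r$, some $G$-torsor $P$ has non-zero Rost invariant over a field $L$ whose absolute Galois group is pro-$p$. The type of any maximal torus of $G_P$ comes from $W(M)$, so $P$ comes from an $M$-torsor $R$. Algebras of degree $p$ over $L$ are symbols, and the first algebra of an $M$-torsor determines the second. So $R$ has the same image in $H^1(L,M/Z(M))$ as some $R(u,v,1)$. Therefore $R\cong R(u,v,w)$ for some $w$, and $\epsilon\ne0$. ∎

Take $k$ and $D_i=(u_i,v_i)$ from Proposition 6.2 for $\mathrm{PGL}_p$. Let $F$ be the algebraic closure of $k(t)$ in $\bigcup_{p\nmid e}k((t^{1/e}))$. It is algebraic over $\mathbb Q(t_1,t_2,t_3,t)$. It is henselian, with residue field $k$ and value group $\mathbb Z_{(p)}$. So its absolute Galois group is pro-$p$, and
$$F^\times/F^{\times p}=k^\times/k^{\times p}\times\langle t\rangle.$$

Put $P_i=P(u_i,v_i,t)$. By Lemma 6.3(3) and the residue map, the classes $r(P_i)$ are non-zero and pairwise distinct. Since $\mathrm{Aut}(G)=G$, the groups $G_{P_i}$ are non-split and pairwise non-isomorphic. It remains to show that the same types occur in all of them.

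**Claim.** *If $u,v,w\in k^\times$ and $(u,v)=[D_i]$, then $P(u,v,wt)\cong P_i$.*

The torsors $R(u,v,w)$ and $R(u_i,v_i,1)$ have the same image in $H^2(k,\mu)$. So they differ by a torsor under $\mathrm{SL}_1(D')\times\mathrm{SL}_1(D'')$, where $D'$ and $D''$ have degree $p$ and their classes are non-zero multiples of $[D_i]$. These two algebras contain $k(\sqrt[p]{b})$ for every $b\in k^\times\setminus k^{\times p}$. Since $-1$ is a $p$-th power, their reduced norms are onto. Thus $H^1(k,\mathrm{SL}_1(D')\times\mathrm{SL}_1(D''))=1$, and $R(u,v,w)\cong R(u_i,v_i,1)$. Translating by $(t)\in H^1(F,Z(M))$ proves the claim.

Every $\gamma\in H^1(F,W)$ comes from the Sylow subgroup $C_p\times C_p$, hence from a pair $(e_1,e_2)\in(F^\times/F^{\times p})^2$. Fix such a pair. We show that *$\gamma$ occurs in $G_{P_i}$ if and only if $e_1\neq1$ and $e_2\ne1$.*

Suppose first that $e_1=1$ or $e_2=1$, and that $\gamma$ occurs. Then $P_i$ reduces to the subgroup generated by the split maximal torus and one factor $\mathrm{SL}_p$. This subgroup is an extension of a split torus by $\mathrm{SL}_p$, so it has trivial $H^1$. This contradicts the non-triviality of $P_i$.

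Now suppose that $e_1\ne1$ and $e_2\ne1$. If both lie in $k^\times/k^{\times p}$, then both fields $F(\sqrt[p]{e_j})$ split $D_i$, and Lemma 6.3(1) applies.

Otherwise, $e_1$ and $e_2$ lie in a plane $\langle wt,u\rangle\subset F^\times/F^{\times p}$, with $w\in k^\times$ and $u\in k^\times\setminus k^{\times p}$. Since $k(\sqrt[p]u)$ splits $D_i$, we can write $[D_i]=(u,v)$ with $v\in k^\times$. The claim and Lemma 6.3(2) give
$$P_i\cong P(u,v,wt)\cong P(wt,u,v).$$
The symbol is alternating, because $-1$ is a $p$-th power. So $(wt,u)$ is split by $F(\sqrt[p]e)$ for every non-trivial $e$ in the plane. Lemma 6.3(1) applies again.

The criterion does not depend on $i$. By Lemma 2.1, the groups $G_{P_i}$ are coherently equivalent. This completes the proof of Theorem D. ∎
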